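\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\pp}{\bar\partial}
\newcommand{\ov}{\overline}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\K}{\mathcal K}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[HYM connections without polystability at infinity]{Hermitian-Yang-Mills connections on complete K\"ahler manifolds without polystability at infinity}
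\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the complement of a smooth divisor $D$ with ample normal bundle in a compact K\"ahler manifold, with a complete K\"ahler metric asymptotic to a model of Calabi type. For bundles $\ov E$ that are polystable on $D$, J.~Zhang found an algebraic criterion for the existence of a projectively Hermitian-Yang-Mills metric over $X$. We prove a criterion that holds for every irreducible $\ov E$ and every exponent of the model. On a Tian-Yau manifold it says that a metric of polynomial growth exists exactly when $\ov E|_D$ is semistable and $\ov E$ is stable in Zhang's sense, and that this metric is unique. We also treat metrics whose growth is prescribed by a weighted filtration of $\ov E|_D$. A new obstruction appears when the volume growth is quadratic.
\end{abstract}

\maketitle

\section{Introduction}

On a compact K\"ahler manifold, slope stability decides whether an irreducible holomorphic bundle has a Hermitian-Yang-Mills metric \cite{Don85,UY}. On a complete non-compact manifold the answer also depends on the geometry at infinity and on the growth allowed for the metric. When the manifold and the bundle can be compactified, the existence theorems of \cite{Ban,JW,Zha} start by assuming that the bundle is stable or polystable along the divisor at infinity. Here we remove this assumption in the setting of Zhang \cite{Zha}.

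Let $\ov X$ be a compact K\"ahler manifold of dimension $n\geq2$, let $D$ be a smooth divisor with ample normal bundle $N_D$, and put $X=\ov X\setminus D$. Let $t=-\log|S_D|^2$, where $S_D$ is a defining section of $D$. We consider K\"ahler forms $\omega=\omega_0+dd^c\varphi$ on $X$, with $\omega_0$ smooth on $\ov X$ and $\omega_0|_D=0$, which are asymptotic to $dd^c(At^a)$ for some $A>0$ and $a>1$. The precise condition is \textit{Assumption 1} in Section \ref{sec:geom}, and it is in force throughout. Set
\[
\kappa=(n-1)(a-1),\qquad G(t)=\begin{cases}t^{1-\kappa}/(1-\kappa)&\text{if }\kappa<1,\\ \log t&\text{if }\kappa\geq1.\end{cases}
\]
The distance $r$ to a base point is comparable to $t^{a/2}$. The volume growth is less than, equal to, or greater than quadratic according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. The Calabi-Yau metrics of Tian-Yau \cite{TY} and their generalizations \cite{HSVZ} have $a=(n+1)/n$, so $\kappa=1-1/n$.

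Let $\ov E$ be a holomorphic vector bundle on $\ov X$. As in \cite{Zha}, we assume it is irreducible, meaning that it is not a nontrivial direct sum. Write $E=\ov E|_X$ and $V=\ov E|_D$. Slopes $\mu$ on $D$ are taken with respect to $c_1(N_D)$. On $\ov X$ we use
\[
\mu_D(\ov S)=\frac{c_1(\ov S)\cdot D^{n-1}}{\rk \ov S},\qquad \mu_{\omega_0}(\ov S)=\frac{c_1(\ov S)\cdot[\omega_0]^{n-1}}{\rk \ov S}.
\]
Following \cite{Zha}, $\ov E$ is \emph{$(c_1(D),[\omega_0])$-stable} if each saturated subsheaf $\ov S$ with $0<\rk\ov S<\rk\ov E$ has either $\mu_D(\ov S)<\mu_D(\ov E)$, or $\mu_D(\ov S)=\mu_D(\ov E)$ and $\mu_{\omega_0}(\ov S)<\mu_{\omega_0}(\ov E)$.

A metric $H$ on $E$ is projectively Hermitian-Yang-Mills (PHYM) if the trace-free part of $\Lambda_\omega F_H$ vanishes. This is a conformally invariant condition. We therefore fix a smooth metric $\ov H$ on $\ov E$ and call $H$ \emph{normalized} if $\det H=\det\ov H$. The pointwise distance between two metrics is $\varrho(H,K)=|\log(K^{-1}H)|_K$.

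Zhang's theorem \cite[Theorem 1.3]{Zha} assumes that $\kappa\leq1$ and that $V$ is polystable. It states that a normalized PHYM metric $H=\ov He^s$ with $s$ bounded and $\pp s\in L^2$ exists if and only if $\ov E$ is $(c_1(D),[\omega_0])$-stable. Our main theorem has no hypothesis on $V$ or on $\kappa$.

\begin{theorem}\label{thm:main}
The bundle $E$ has a normalized PHYM metric $H$ with $\varrho(H,\ov H)=o(G)$ if and only if
\begin{enumerate}[(1)]
\item for $\kappa<1$: $V$ is semistable and $\ov E$ is $(c_1(D),[\omega_0])$-stable;
\item for $\kappa=1$: $V$ is polystable and $\ov E$ is $(c_1(D),[\omega_0])$-stable;
\item for $\kappa>1$: $V$ is polystable.
\end{enumerate}
If $\kappa\leq1$, this metric is unique and $\varrho(H,\ov H)=O(\log t)$. In that case, if $V$ is polystable then $H=\ov He^s$ with $s$ bounded and $\pp s\in L^2$, and otherwise $\varrho(H,\ov H)$ is not $o(\log t)$.
\end{theorem}

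\begin{corollary}
Let $\kappa<1$; for instance, let $\omega$ be a Tian-Yau metric. There is a normalized PHYM metric with $C^{-1}(1+r)^{-N}\ov H\leq H\leq C(1+r)^N\ov H$ for some $C$ and $N$ if and only if $\ov E|_D$ is semistable and $\ov E$ is $(c_1(D),[\omega_0])$-stable. There is at most one such metric.
\end{corollary}

For $\kappa\leq1$ we can also prescribe growth of order exactly $G$. A \emph{weighted filtration} $W$ of $V$ consists of saturated subsheaves $0=W_0\subsetneq\dots\subsetneq W_l=V$, the nonzero ones of slope $\mu(V)$, and real numbers $w_1<\dots<w_l$ with $\sum w_i\rk(W_i/W_{i-1})=0$. For a saturated $\ov S\subset\ov E$, let $S_D$ be the image of $\ov S|_D$ in $V$ and put
\[
w(\ov S)=\sum_i w_i\rk\frac{S_D\cap W_i}{S_D\cap W_{i-1}},\qquad c_0=(2\pi Aa)^{n-1}D^n .
\]
Near a point of $D$ where the $W_i$ are subbundles, choose a holomorphic frame of $\ov E$ adapted to $W$ along $D$. Let $K_W$ be the metric for which the frame is orthogonal and the vectors in the $i$-th step have squared length $e^{w_iG}$. Another choice of frame changes $K_W$ by a bounded distance.

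\begin{definition}
\begin{enumerate}[(1)]
\item A normalized metric $H$ has \emph{type $W$} if $\varrho(H,\ov H)=O(G)$ and $\varrho(H,K_W)=o(G)$ near each such point of $D$.
\item The pair $(\ov E,W)$ is \emph{stable} if each saturated $\ov S$ with $0<\rk\ov S<\rk\ov E$ has either $\mu_D(\ov S)<\mu_D(\ov E)$, or $\mu_D(\ov S)=\mu_D(\ov E)$ and
\[
\mu_{\omega_0}(\ov S)-c_0\,w(\ov S)/\rk\ov S<\mu_{\omega_0}(\ov E).
\]
\item A weighted filtration by subbundles is \emph{paracomplemented} if $W_j/W_{i-1}$ is polystable whenever $0\leq w_j-w_i<1$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:weights}
Let $\kappa\leq1$ and let $W$ be a weighted filtration of $V$. There is at most one PHYM metric of type $W$.
\begin{enumerate}[(1)]
\item If $\kappa<1$, it exists if and only if $V$ is semistable and $(\ov E,W)$ is stable.
\item If $\kappa=1$ and the $W_i$ are subbundles, it exists if and only if $W$ is paracomplemented and $(\ov E,W)$ is stable.
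\item Let $\kappa=1$, let $V$ be semistable, and let $(W_i)$ be any Jordan-H\"older filtration. There is a number $M$, independent of the weights, such that whenever all $w_{i+1}-w_i\geq M$, the metric exists if and only if $(\ov E,W)$ is stable.
\end{enumerate}
\end{theorem}

Example \ref{ex} deduces that $o(G)$ cannot be replaced by $O(G)$ in Theorem \ref{thm:main}(1),(2), for either the criterion or the uniqueness.

We now sketch the proofs. If $V$ is not polystable, the good initial metric of \cite{Zha} does not exist \cite[Section 4]{Zha}. Instead we solve the equation exactly near infinity. The model is a sum of Hermitian-Einstein metrics on the Jordan-H\"older factors of $V$, rescaled at different rates in $t$. When $n\geq3$ the factors need not be locally free, and the model is singular. We avoid smoothing it by comparing Dirichlet solutions with the model and with $e^{-t/2}\ov H$ at the same time, through a maximum of scalar functions. This needs only $L^1$ bounds on the curvature. A Jensen formula then gives the growth estimate and identifies analytic degrees with algebraic ones. Mochizuki's theorem \cite{Moc} produces the global solution.

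The closest earlier work is \cite{Zha}. The stability notion for a pair of classes, and the plan of matching analytic and algebraic degrees, come from there. The existence half of Theorem \ref{thm:main}(3) is the barrier argument of Bando \cite{Ban}; see also \cite[Section 6.1]{Zha}. Rescaling the factors of a filtration is standard for approximate solutions on compact manifolds \cite{DW,Jac}, and gluing by maxima is borrowed from pluripotential theory. The paracomplemented condition is due to Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP1,HKKP2}, who met it in gradient flows for quiver representations and for bundles on curves. Non-semisimple behaviour at infinity for instantons on the flat space $\mathbb C\times T^2$ appears in \cite{BJ}. The recent correspondence for nef and big classes \cite{Jin} concerns currents of finite volume and does not apply to our metrics.

Section \ref{sec:geom} develops the analysis on $(X,\omega)$, and Section \ref{sec:bundles} collects the results we quote. Section \ref{sec:initial} constructs the initial metric and proves that the conditions on $V$ are necessary. Section \ref{sec:proof} contains the proofs of both theorems and an example. Section \ref{sec:disc} lists what remains open.

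\subsection*{Notations and conventions}
\begin{itemize}
\item $dd^c=\ii\partial\pp$ and $\Delta=\Lambda_\omega dd^c$. This sign of $\Delta$ is opposite to that in \cite{Zha}.
\item $X_T=\{t\leq T\}$ and $Y_T=\{t=T\}$.
\item A quantity is \emph{negligible} if it is $O(e^{-ct})$ for some $c>0$.
\item The constants $C$, $c$, $N$, $t_0$ may change from line to line.
\end{itemize}

\section{On the geometry of $\omega$ at infinity}\label{sec:geom}

Fix a smooth metric on $\mathcal O(D)$ whose curvature form $dd^ct$ restricts to a K\"ahler form $\omega_D$ on $D$. After changing it away from $D$, we have $t\geq3$ on $X$.

\begin{assumption}
The K\"ahler form $\omega$ on $X$ satisfies the following.
\begin{enumerate}[(1)]
\item $\omega=\omega_0+dd^c\varphi$, where $\varphi\in C^\infty(X)$ and $\omega_0$ is a smooth closed real $(1,1)$-form on $\ov X$ with $\omega_0|_D=0$.
\item $|\omega-dd^cF(t)|_\omega=O(t^{-\nu})$ for some $\nu>1$, where $F(t)=At^a$, $A>0$, $a>1$.
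\end{enumerate}
\end{assumption}

We may take $\nu\leq2$. The corresponding assumption in \cite{Zha} requires bounded curvature, $\kappa\leq1$, and decay $O(r^{-8})$ towards a model on $N_D$. It implies ours, because by \cite[Lemma 2.6]{Zha} that model differs negligibly from $dd^cF(t)$. For us, decay $O(r^{-2})$ is enough.

Cover $D$ by finitely many holomorphic product charts $U_\alpha=B_\alpha\times\{|\xi|<\epsilon\}$ with $D=\{\xi=0\}$. Let $p_\alpha:U_\alpha\to B_\alpha\subset D$ be the projections, and let $\chi_\alpha$ be a smooth partition of unity near $D$. The function $t+\log|\xi|^2$ is smooth, and $p_\alpha$, $p_{\alpha'}$ differ by $O(|\xi|)$ on overlaps. Since $|d\xi|_\omega$ is negligible, so is any smooth form whose pull-back to $D$ vanishes. Hence
\begin{equation}\label{eq:model}
\bigl|\omega-F'p_\alpha^*\omega_D-F''dt\wedge d^ct\bigr|_\omega=O(t^{-\nu}).
\end{equation}
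For a $(1,1)$-form $\theta$ on $D$ and a function $f(t)$ it follows that
\begin{align}
F'\Lambda_\omega p_\alpha^*\theta&=\Lambda_{\omega_D}\theta+O(t^{-\nu}|\theta|),\label{eq:trace}\\
F'\Delta f&=\frac{tf''+\kappa f'}{a-1}+O\bigl(t^{-\nu}(t|f''|+|f'|)\bigr).\label{eq:radial}
\end{align}
Put $b=2\pi c_0$ and define the average
\[
\av u(T)=\frac1{bT^\kappa}\int_{Y_T}u\,d^ct\wedge\omega^{n-1}.
\]
Then $\av1=1+O(t^{-\nu})$. In a chart this measure is uniformly comparable to the product of the volume of $B_\alpha$ with $d\arg\xi$. For $u\geq0$, the integral $\int u\,\omega^n$ over a range of $t$ is comparable to $\int t^{\kappa-1}\av{F'u}\,dt$.

\subsection{A Jensen formula and a mean value inequality}

Our functions will often be defined chart by chart, so we allow small discrepancies on overlaps.

\begin{lemma}\label{lem:jensen}
For $t$ in an interval, let $u_\alpha$ be locally integrable functions on the $U_\alpha$ such that each $\Delta u_\alpha$ is a measure and $\av{|u_\alpha-u_{\alpha'}|}$ is negligible on overlaps. Put $u=\sum\chi_\alpha u_\alpha$. Let $\mathfrak m$ be the push-forward of $\sum\chi_\alpha dd^cu_\alpha\wedge\omega^{n-1}$ under $t$. Then there is a function $\Phi(t)$ with
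\begin{equation}\label{eq:jensen}
bt^\kappa\av u'=\Phi+O\bigl(t^{\kappa-1-\nu}(1+\av{|u|})\bigr),\qquad \Phi'=\mathfrak m+\text{\rm negligible}.
\end{equation}
If the $u_\alpha$ are restrictions of one function $u$ on $X$, we may take $\Phi(T)=\Phi_u(T):=\int_{X_T}dd^cu\wedge\omega^{n-1}$.
\end{lemma}

\begin{proof}
For a test function $\eta(t)$,
\[
\int\eta\,d\mathfrak m=\int u\,dd^c\eta\wedge\omega^{n-1}+\sum_\alpha\int(u_\alpha-u)\bigl(dd^c(\eta\chi_\alpha)-\chi_\alpha dd^c\eta\bigr)\wedge\omega^{n-1}.
\]
The last sum has the form $\int(e_0\eta+e_1\eta')\,dt$ with $e_0$ and $e_1$ negligible. By \eqref{eq:model},
\[
dd^ct\wedge\omega^{n-1}=\kappa t^{-1}(1+O(t^{-\nu}))\,dt\wedge d^ct\wedge\omega^{n-1}.
\]
So the first term equals $\int\bigl(b(t^\kappa\eta')'\av u+e_2\eta'\bigr)dt$ with $e_2=O(t^{\kappa-1-\nu}\av{|u|})$. Take $\Phi=bt^\kappa\av u'-e_1-e_2$. For the last assertion, also allow $\eta$ to equal $1$ on a large compact set.
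\end{proof}

Since $G'=t^{-\kappa}$ for $\kappa\leq1$, we obtain
\begin{equation}\label{eq:flux}
\kappa\leq1,\quad \av{|u|}=O(t),\quad \Phi\to\Phi_\infty\in[-\infty,\infty]\quad\Longrightarrow\quad b\av u/G\to\Phi_\infty .
\end{equation}

\begin{lemma}\label{lem:mv}
Let $U'\Subset U$ be open subsets of a chart. If $u\geq0$ and $F'\Delta u\geq-C_1$ on $U\cap\{|t-T|\leq\sqrt T\}$, with $T$ large, then
\[
\sup_{U'\cap Y_T}u\leq C\Bigl(C_1+\sup_{|t-T|\leq\sqrt T}\av{1_Uu}\Bigr).
\]
\end{lemma}

\begin{proof}
Pass to the universal cover in $\xi$ and use the coordinates $(z,T^{-1/2}\log\xi)$, $z\in B_\alpha$. By \eqref{eq:model}, on polydiscs of a fixed small size the metric $\omega/F'(T)$ is uniformly equivalent to the Euclidean one. The De Giorgi-Moser estimate bounds $u$ at the centre by $CC_1$ plus $C$ times its mean over the polydisc. The polydisc covers the circle about $\sqrt T$ times, so that mean is controlled by the right-hand side.
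\end{proof}

\begin{lemma}\label{lem:parabolic}
Let $\kappa\leq1$ and $\varphi_X=t^{-2}/F'(t)$. Then $\varphi_X$ is integrable, and bounded subharmonic functions on $X$ are constant. Every bounded $f\geq0$ with $\Delta f\geq-B\varphi_X$ satisfies $\sup f\leq C(B)(1+\int f\varphi_X\omega^n)$.
\end{lemma}

\begin{proof}
Integrability follows from $\int^\infty t^{\kappa-3}dt<\infty$. Take $0<\epsilon<\min(1,\nu+\kappa-1)$. By \eqref{eq:radial}, for $t\geq t_0$ we have $\Delta t^{-\epsilon}\geq\varphi_X$ and $\Delta(G-t^{-\epsilon})\leq0$. Apply the maximum principle to $f+Bt^{-\epsilon}-\delta(G-t^{-\epsilon})$ and let $\delta\to0$. This gives $\sup_Xf\leq\sup_{X_{t_0}}f+CB$. The local mean value inequality on a compact set finishes the estimate. When $B=0$, the function $f$ attains its maximum and is constant.
\end{proof}

\subsection{Degrees of smooth forms}

\begin{lemma}\label{lem:degree}
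Let $\kappa\leq1$ and let $\theta$ be a smooth closed real $(1,1)$-form on $\ov X$. Then
\[
\int_{X_T}\theta\wedge\omega^{n-1}=[\theta]\cdot[\omega_0]^{n-1}+(2\pi F'(T))^{n-1}\,[\theta]\cdot D^{n-1}+o(1).
\]
\end{lemma}

\begin{proof}
On a tubular neighbourhood of $D$ write $\omega_0=d\lambda_0$, with $\lambda_0$ smooth and vanishing along $D$. Put $\lambda=\lambda_0+d^c\varphi$. On $X$ we have $\omega^{n-1}-\omega_0^{n-1}=d\bigl(d^c\varphi\wedge\sum_k\omega^k\wedge\omega_0^{n-2-k}\bigr)$. Near infinity this primitive differs from $\lambda\wedge\omega^{n-2}-\lambda_0\wedge\omega_0^{n-2}$ by the exact form $d(\lambda_0\wedge\lambda)\wedge\sum_k\omega^k\wedge\omega_0^{n-3-k}$. Therefore
\[
\int_{X_T}\theta\wedge\omega^{n-1}=[\theta]\cdot[\omega_0]^{n-1}+I+o(1),\qquad I=\int_{Y_T}\theta\wedge\lambda\wedge\omega^{n-2}.
\]
The form $\theta\wedge\omega^{n-2}$ is exact on $Y_T$. For $n\geq3$ this holds because $\omega$ is exact there. For $n=2$ it holds because $[\theta|_D]$ is a multiple of $c_1(N_D)$. So in $I$ we may replace $\lambda$ by any primitive of $\omega|_{Y_T}$.

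Identify $Y_T$ with the circle bundle of $N_D$, equipped with a fixed metric. Then $\omega|_{Y_T}=F'(T)(dd^ct+e)$, where $e$ is exact and $|e|=O(T^{-\nu})$. By Hodge theory $e=d\gamma$ with $\|\gamma\|_{L^2}=O(T^{-\nu})$. Using the primitive $F'(T)(d^ct+\gamma)$, we get
\[
I=F'(T)^{n-1}\Bigl(\int_{X_T}\theta\wedge(dd^ct)^{n-1}+O(T^{-\nu})\Bigr).
\]
Finally, $dd^ct$ extends to a smooth form in $2\pi c_1(D)$, and $T^{\kappa-\nu}\to0$.
\end{proof}

\section{Hermitian bundles and their subsheaves}\label{sec:bundles}

The growth conditions do not depend on $\ov H$. We choose $\ov H$ so that $\det\ov H|_D$ is Hermitian-Einstein, and so that $\ov H|_D$ itself is Hermitian-Einstein when $V$ is polystable. For any metric $H$ put
\[
\tau=\frac{\ii}{\rk E}\tr F_{\ov H},\qquad \K_H=\ii\Lambda_\omega F_H-(\Lambda_\omega\tau)\,\mathrm{id}.
\]
A normalized $H$ is PHYM exactly when $\K_H=0$. By \eqref{eq:trace}, $F'|\K_{\ov H}|$ is bounded, and it is $O(t^{-\nu})$ when $V$ is polystable. We fix holomorphic isomorphisms $\ov E|_{U_\alpha}\cong p_\alpha^*V$ that are the identity along $D$.

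\subsection{Basic inequalities}
By \cite[Lemma 3.1]{Sim}, if $h=H^{-1}K$ then
\begin{align}
\Delta\log\tr h&\geq-|\K_H|_H-|\K_K|_K,\label{eq:logtr}\\
\Delta\tr h&=|(\pp h)h^{-1/2}|^2+\tr\bigl(h(\K_H-\K_K)\bigr).\label{eq:tr}
\end{align}
If $\det H$ and $\det K$ are comparable, then $1+\log^+\tr h$ and $1+\varrho(H,K)$ are comparable.

Let $S$ be a saturated subsheaf of rank $k$, with $H$-orthogonal projection $\pi$. Its Pl\"ucker section $\sigma$ of $\wedge^kE\otimes(\det S)^{-1}$ vanishes only in codimension two. Give $\det S$ a smooth metric with curvature form $\theta$, and put $v=\log|\sigma|^2_H$. The Chern-Weil formula reads
\begin{equation}\label{eq:CW}
dd^cv=\theta-\ii\tr F_{S,H},\qquad \ii\Lambda_\omega\tr F_{S,H}=k\Lambda_\omega\tau+\tr(\pi\K_H)-|\pp\pi|^2.
\end{equation}
These identities hold as currents, with locally integrable terms, since the closed quasi-positive current $dd^cv$ has no mass in codimension two.

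Suppose $\sigma$ is defined near $D$ and is not identically zero on $D$. It then vanishes to finite order along $D$. Hence, uniformly for large $t$,
\begin{equation}\label{eq:sublevel}
\av{1_{\{|\sigma|_{\ov H}<\epsilon\}}}\leq C\epsilon^c ,
\end{equation}
and $\log|\sigma|_{\ov H}$ is bounded in $L^2$ for the measures $\av{\,\cdot\,}$.

In \cite{Zha}, stability is tested on all reflexive subsheaves. Saturated ones suffice. Indeed, an effective divisor $Z$ with $Z\cdot D^{n-1}=0$ is disjoint from $D$, and then $Z\cdot[\omega_0]^{n-1}=\int_Z\omega^{n-1}\geq0$.

\subsection{Results that we quote}

\begin{enumerate}[(Q1)]
\item \emph{Dirichlet problem} \cite{Don92,Moc}. On a compact K\"ahler manifold with nonempty boundary, there is a PHYM metric with any prescribed smooth boundary values and any compatible determinant.
\item \emph{Interior estimate} \cite{BS,JW}. A sequence of PHYM metrics with fixed determinant that is locally bounded in $C^0$ is locally bounded in $C^\infty$.
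\item \emph{Subsheaves} \cite{UY}. Let $\pi\in W^{1,2}$ be an endomorphism of a Hermitian holomorphic bundle over a compact K\"ahler manifold, with $\pi=\pi^*=\pi^2$ and $(1-\pi)\pp\pi=0$. Then $\pi$ is almost everywhere the projection onto a coherent subsheaf.
\item \emph{Stable sheaves} \cite[Theorems 2 and 3]{BS}. A polystable reflexive sheaf on a compact K\"ahler manifold has a Hermitian-Einstein metric on its locally free locus with square-integrable curvature. Local holomorphic sections of the sheaf have locally bounded norm, and the induced metric on the determinant line bundle is smooth.
\item \emph{Analytic stability} \cite[Theorem 2.5]{Moc}. Suppose a K\"ahler manifold $X$ and a function $\varphi_X>0$ satisfy the conclusions of Lemma \ref{lem:parabolic}. Let $K$ be a metric on $E$ with $|\Lambda_\omega F_K|\leq C\varphi_X$. Suppose that
\[
\frac1{\rk S}\int_X\ii\tr F_{S,K}\wedge\omega^{n-1}<\frac1{\rk E}\int_X\ii\tr F_K\wedge\omega^{n-1}
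\]
for all saturated $S\subset E$ with $0<\rk S<\rk E$. Then there is a PHYM metric $H$ with $\det H=\det K$ and $\varrho(H,K)$ bounded.
\end{enumerate}

\section{Construction of a good initial metric}\label{sec:initial}

\subsection{The model metrics}
Let $\kappa\leq1$ and let $W$ be a weighted filtration. We distinguish four cases. In each we choose a filtration $(V_i)$ refining $W$, with quotients $Q_i$. In this section $w_i$ denotes the weight of the step of $W$ containing $Q_i$. We also choose functions $g_i(t)$ with $\sum g_i\rk Q_i=0$ and an error rate $\varepsilon(t)$. The large number $M$ is fixed in Lemma \ref{lem:model}.
\begin{enumerate}[(a)]
\item $\kappa<1$ and $V$ is semistable. Let $(V_i)$ be a Jordan-H\"older refinement of $W$. Put $g_i=w_iG+M(i-i_0)\log t$ for the appropriate constant $i_0$, and $\varepsilon=t^{-1}$.
\item $\kappa=1$, $V$ is semistable, and $V_i=W_i$ is a Jordan-H\"older filtration with $w_{i+1}-w_i\geq M$. Put $g_i=w_i\log t$ and $\varepsilon=t^{-1}(\log t)^{-2}$.
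\item $\kappa=1$, and $V_i=W_i$ is a paracomplemented filtration by subbundles. Put $g_i=w_i(\log t+2\log\log t)$ and $\varepsilon=t^{-1}(\log t)^{-2}$.
\item $V$ is polystable and $W$ is trivial. Put $V_1=V$, $g_1=0$ and $\varepsilon=t^{-\nu}$.
\end{enumerate}

Let $\Sigma\subset D$ be the set where some $V_i$ is not a subbundle. It has codimension at least two, and it is empty in cases (c) and (d). Let $\sd$ be a smooth function on $D\setminus\Sigma$, comparable to the distance to $\Sigma$, with $|\nabla^j\sd|\leq C_j\sd^{1-j}$ \cite[Chapter VI]{Ste}. Put $\sd=1$ if $\Sigma$ is empty. The set $\{\sd<\epsilon\}$ has volume $O(\epsilon^4)$.

By (Q4), each $Q_i$ has a Hermitian-Einstein metric $H_i$ over $D\setminus\Sigma$, and the Einstein constants agree. After a scaling, $\bigotimes\det H_i=\det\ov H|_D$. In case (d) take $H_1=\ov H|_D$. A smooth splitting identifies $V$ with $\bigoplus Q_i$ over $D\setminus\Sigma$. Let $\partial_0+\pp_0$ be the Chern connection of $h_0=\bigoplus H_i$. Write $\pp_V=\pp_0+\sum_{i<j}\beta_{ij}$, where $\beta_{ij}$ takes values in $\operatorname{Hom}(Q_j,Q_i)$, and put $\beta=\sum\beta_{ij}$.

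\begin{lemma}\label{lem:splitting}
\begin{enumerate}[(1)]
\item In cases (a) and (b), use the $\ov H$-orthogonal splitting. There is an $N$ such that the following are $O(\sd^{-N})$: the norms $|\beta|_{h_0}$ and $|\partial_0\beta|_{h_0}$, and, in smooth frames of $V$, the matrices of $h_0$, $h_0^{-1}$ and the projections to the $Q_i$, together with their first derivatives.
\item In case (c), the splitting can be chosen so that $\Lambda_{\omega_D}\partial_0\beta=0$ and $\beta_{ij}=0$ whenever $w_j-w_i<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Say that a quantity is polynomially bounded if it is $O(\sd^{-N})$ for some $N$. By the {\L}ojasiewicz inequality, the Pl\"ucker sections of the $V_i$ are bounded below by a power of $\sd$. So the projections and each of their derivatives are polynomially bounded.

Fix finitely many local systems of generators of $V_i$. By the same inequality, on a ball $B$ of radius $\delta=c\,\sd(x)^N$ about any $x\notin\Sigma$, some of these generators form a holomorphic frame of $Q_i$ whose $\ov H$-Gram matrix has polynomially bounded inverse. By (Q4), the matrix of $H_i$ in this frame is bounded, and its determinant is bounded below by a power of $\sd$. Thus $L^{-1}\leq H_i\leq L$ on $B$, with $L$ polynomially bounded.

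Put $\vartheta=H_i^{-1}\partial H_i$, so that $\pp\vartheta=F_{H_i}$. The Bianchi identity and the Einstein condition give $g^{k\bar l}\nabla_k\nabla_{\bar l}\vartheta=0$. With $\Delta_D=\Lambda_{\omega_D}dd^c$ and norms taken with respect to $H_i$, we therefore have
\[
\Delta_D|\vartheta|^2\geq-C|\vartheta|^2,\qquad \Delta_D\tr H_i\geq cL^{-1}|\vartheta|^2-CL .
\]
Integrating the second inequality against a cut-off function bounds the mean of $|\vartheta|^2$ on $\frac12B$ by $CL^2\delta^{-2}$. The first then gives $|\vartheta|^2(x)\leq CL^2\delta^{-2}$. All the stated bounds follow.

(2) Changing the splitting by $\gamma\in\operatorname{Hom}(Q_j,Q_i)$ changes $\beta_{ij}$ by $\pp_0\gamma$. It leaves the other $\beta_{i'j'}$ with $j'-i'\leq j-i$ unchanged. By Hodge theory and induction on $j-i$, we can arrange $\pp_0^*\beta=0$. By the K\"ahler identities this is $\Lambda_{\omega_D}\partial_0\beta=0$.

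Now let $w_j-w_i<1$, and suppose inductively that all other $\beta_{i'j'}$ with $i\leq i'<j'\leq j$ vanish. Then $\pp_0\beta_{ij}=0$. The extension of $Q_j$ by $Q_i$ with class $[\beta_{ij}]$ is a direct summand of the polystable bundle $W_j/W_{i-1}$, so it splits. The harmonic form $\beta_{ij}$ is therefore zero.
\end{proof}

On $U_\alpha$ we write $\sd$ for $\sd\circ p_\alpha$. On $\ov E|_{U_\alpha}\cong p_\alpha^*V$, where $\sd>0$, define
\[
K_\alpha=\bigoplus_ie^{g_i(t)}p_\alpha^*H_i .
\]

\begin{lemma}\label{lem:model}
If $M$ is large enough, the following hold on $\{t^2\sd\geq1,\ t\geq t_0\}$.
\begin{enumerate}[(1)]
\item $e^{-t/4}\ov H\leq K_\alpha\leq e^{t/4}\ov H$, and $\varrho(K_\alpha,K_{\alpha'})$ and $\log(\det K_\alpha/\det\ov H)$ are negligible.
\item $\av{1_{\{t^2\sd\geq1\}}F'|\K_{K_\alpha}|}\leq C\varepsilon(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this region the matrix of $K_\alpha$, its inverse, and its first derivatives along $D$ are $O(t^Ne^{CG})=e^{o(t)}$. Different charts agree up to $O(|\xi|)=O(e^{-t/2})$. This proves (1).

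Put $g=\operatorname{diag}(g_i)$ and omit pull-backs. The Chern connection of $K_\alpha$ is $\partial_0+\pp_0+\partial g+\beta-\beta^*$, where the adjoint is taken with respect to $K_\alpha$. Its curvature is the sum of $F_{h_0}-\partial\pp g$, the form $\partial_0\beta+[\partial g,\beta]$, the negative of its adjoint, and $-[\beta,\beta^*]$.

By \eqref{eq:trace} and the Einstein condition, $F_{h_0}$ and $\tau$ together contribute $O(t^{-\nu}(1+|F_{h_0}|))$ to $F'\K_{K_\alpha}$. This has average $O(t^{-\nu})$, since $F_{h_0}\in L^1(D)$. By \eqref{eq:radial}, $F'\Delta g_i=O(\varepsilon)$.

For the remaining terms, the $K_\alpha$-norm of an element of $\operatorname{Hom}(Q_j,Q_i)$ is $e^{(g_i-g_j)/2}$ times its $h_0$-norm. In cases (a) and (b) this factor is at most $t^{-M/2}$. So the terms containing $\beta$ contribute $O(t^{4N+1-M/2})$, with $N$ as in Lemma \ref{lem:splitting}, and we choose $M\geq 8N+6$.

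In case (c), the forms $\partial_0\beta$ and $[\partial g,\beta]$ have trace zero for the model metric in \eqref{eq:model}, and their norms are $O(1/F')$. So they contribute $O(t^{-\nu})$. Since $\beta_{ij}\neq0$ forces $w_j-w_i\geq1$, the quadratic term contributes $O(t^{-1}(\log t)^{-2})$. In case (d), $\beta=0$.
\end{proof}

\subsection{An exact solution near infinity}

\begin{proposition}\label{prop:initial}
In each of the cases (a)--(d) there is a normalized metric $K$ on $E$, of type $W$, such that $\K_K$ has compact support. In case (a) with $W$ trivial, $\varrho(K,\ov H)=O(\log t)$. In case (d), $\varrho(K,\ov H)$ is bounded.
\end{proposition}

\begin{proof}
Fix a smooth $\zeta:\mathbb R\to[0,1]$ with $\zeta=1$ on $(-\infty,2]$ and $\zeta=0$ on $[3,\infty)$. Put $\zeta_\alpha=\zeta(t^2\sd)$. By (Q1) there is a normalized PHYM metric $H_T$ on $\{t_0\leq t\leq T\}$ which equals $\ov H$ on $Y_{t_0}$ and equals the normalization of $\sum\chi_\alpha(\zeta_\alpha\ov H+(1-\zeta_\alpha)K_\alpha)$ on $Y_T$. All constants below are independent of $T$.

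\smallskip\noindent\emph{Step 1: the comparison function.} Define
\[
u_\alpha=\max\Bigl\{0,\ \ \log\tr(H_T^{-1}K_\alpha)-t\zeta_\alpha,\ \ \log\tr(H_T^{-1}\ov H)-\frac t2\Bigr\},
\]
omitting the second entry where $t^2\sd\leq1$. By Lemma \ref{lem:model}(1), the second entry is smaller than the third on $\{1\leq t^2\sd\leq2\}$ and larger than it on $\{t^2\sd\geq3\}$. So $u_\alpha$ is locally a maximum of smooth functions. Moreover $u_\alpha-u_{\alpha'}$ is negligible.

We have $F'|\Delta(t\zeta_\alpha)|\leq Ct^5$. Hence \eqref{eq:logtr} gives $\Delta u_\alpha\geq-f_\alpha$, where
\[
F'f_\alpha=1_{\{t^2\sd\geq1\}}F'|\K_{K_\alpha}|+Ct^5\,1_{\{t^2\sd\leq4\}} .
\]
The set $\{t^2\sd\leq4\}$ has measure $O(t^{-8})$ in $Y_t$, so $\av{F'f_\alpha}\leq C\varepsilon$. Put $u=\sum\chi_\alpha u_\alpha$. On $Y_T$ we have $u\leq C$ outside a set of measure $O(T^{-8})$, and $u\leq CT$ everywhere. Thus $\av u\leq C$ at both $t_0$ and $T$.

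\smallskip\noindent\emph{Step 2: the average estimate.} Put
\[
\mathcal E(t)=\int_t^\infty s^{\kappa-1}\varepsilon(s)\,ds,\qquad R(t)=1+\int_{t_0}^ts^{-\kappa}\mathcal E(s)\,ds .
\]
Then $R=O(\log t)$ in case (a), $R=O(\log\log t)$ in cases (b) and (c), and $R=O(1)$ in case (d). In all cases $R=o(G)$.

Apply Lemma \ref{lem:jensen}. For $t_1<t_2$ we get $\Phi(t_2)\geq\Phi(t_1)-C\mathcal E(t_1)$. Since $u\geq0$, the first equation in \eqref{eq:jensen} has the form
\[
\av u'=b^{-1}t^{-\kappa}\Phi+e(t)(1+\av u),\qquad |e|\leq Ct^{-1-\nu}.
\]
So the positive function $y=(1+\av u)\exp(-\int_{t_0}^te)$ satisfies $y'=\lambda(t)\,t^{-\kappa}\Phi$ with $C^{-1}\leq\lambda\leq C$. If $\Phi(t_1)>C\mathcal E(t_1)$, integration from $t_1$ to $T$ gives
\[
y(T)\geq C^{-1}\bigl(\Phi(t_1)-C\mathcal E(t_1)\bigr)\bigl(G(T)-G(t_1)\bigr).
\]
As $y(T)\leq C$, we conclude that $\Phi(t)\leq C\mathcal E(t)+C/(G(T)-G(t))$ for almost all $t$. Integrating from $t_0$, we obtain
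\begin{equation}\label{eq:avest}
\av u(t)\leq CR(t)\qquad\text{whenever }G(t)\leq G(T)/2 .
\end{equation}

\smallskip\noindent\emph{Step 3: the limit.} Put $v=\log\tr(H_T^{-1}\ov H)\geq0$. On $\{t^2\sd\geq3\}$ we have $v\leq u_\alpha+\max|g_i|+C|\log\sd|+C$. Elsewhere $v\leq u_\alpha+t/2$. So $\av v\leq C(R+\max|g_i|)$ in the range of \eqref{eq:avest}. Since $F'\Delta v\geq-C$, Lemma \ref{lem:mv} gives
\[
\varrho(H_T,\ov H)\leq C\bigl(R+\max|g_i|\bigr)\qquad\text{on }\{2t_0\leq t\leq T'\},
\]
where $T'\to\infty$ as $T\to\infty$. By (Q2), a subsequence converges on $\{t>2t_0\}$ to a normalized PHYM metric with the same bound. Let $K$ be a normalized metric on $E$ that agrees with this limit outside a compact set. It has the stated growth.

It remains to check the type. Near a point of $D\setminus\Sigma$, define $K_W$ using a frame adapted to $(V_i)$. The weights are nondecreasing and $g_i-w_iG=o(G)$, so $\varrho(K_\alpha,K_W)=o(G)$. By \eqref{eq:avest}, the function $q=\log^+\tr(K^{-1}K_W)$ has average $o(G)$ near that point. Since $q=O(G)$ and $\Sigma$ has measure zero, the same holds near every point where the $W_i$ are subbundles. Finally $F'\Delta q\geq-C$ by \eqref{eq:logtr}, so Lemma \ref{lem:mv} gives $q=o(G)$ locally uniformly.
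\end{proof}

\subsection{Necessity of the conditions on $V$}
In this subsection $\kappa>0$ is arbitrary.

\begin{proposition}\label{prop:ss}
Let $H$ be a normalized PHYM metric with $\varrho(H,\ov H)=o(t)$. Then $V$ is semistable. If $S\subset V$ is saturated of slope $\mu(V)$ and $\pi_\alpha$ is the $H$-orthogonal projection onto $p_\alpha^*S$, then
\begin{equation}\label{eq:energy}
\frac1T\int_T^{2T}\Bigl\langle\sum_\alpha\chi_\alpha F'|\pp\pi_\alpha|^2_H\Bigr\rangle dt\leq\frac CT\Bigl(1+\sup_{X_{3T}}\varrho(H,\ov H)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $S\subset V$ be saturated with $\mu(S)\geq\mu(V)$, and give $\det S$ a Hermitian-Einstein metric. Let $\sigma$ be the Pl\"ucker section of $S$ and put $v_\alpha=\log|p_\alpha^*\sigma|_H^2$. By \eqref{eq:CW} and \eqref{eq:trace}, for some $c>0$,
\[
F'\Delta v_\alpha=c\,(\mu(S)-\mu(V))+F'|\pp\pi_\alpha|_H^2+O(t^{-\nu}).
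\]
Where $|p_\alpha^*\sigma|_{\ov H}\geq e^{-t/8}$, the difference $v_\alpha-v_{\alpha'}$ is negligible. The rest of $Y_t$ has negligible measure by \eqref{eq:sublevel}, and the $v_\alpha$ are $O(t)$ in $L^2$. So Lemma \ref{lem:jensen} applies.

Pair \eqref{eq:jensen} with $\eta(t/T)$, where $\eta\geq0$ is supported in $[1/2,3]$ and equals $1$ on $[1,2]$. Two integrations by parts give
\[
\int\eta(t/T)\,d\mathfrak m\leq CT^{\kappa-1}\Bigl(1+\sup_{X_{3T}}\varrho(H,\ov H)\Bigr).
\]
After division by $T^\kappa$, this is \eqref{eq:energy} with $\mu(S)-\mu(V)$ added on the left. The right side tends to zero, so $\mu(S)=\mu(V)$.
\end{proof}

\begin{proposition}\label{prop:ps}
Let $H$ be a normalized PHYM metric with $\varrho(H,\ov H)=O(\log t)$. Let $V'\subset V''\subset V$ be subbundles of slope $\mu(V)$, where $V'=0$ is allowed, and put $Q=V''/V'$. Suppose that in each chart the metric induced by $H$ on $p_\alpha^*Q$ lies between $t^{w-o(1)}$ and $t^{w'+o(1)}$ times a smooth metric, with $w\leq w'<w+1$. Then $Q$ is polystable.
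\end{proposition}

\begin{proof}
By Proposition \ref{prop:ss}, $Q$ is semistable. It suffices to show that each saturated $S\subset Q$ of the same slope is a direct summand.

Fix a large $m$. Let $\mathcal A$ be the set of $P$ in the Sobolev space $H^{-m}(D,\End Q)$ such that $Pe=e$ for all local holomorphic sections $e$ of $S$, and $f\circ P=0$ for all local holomorphic sections $f$ of $Q^*$ that annihilate $S$. This is a closed affine subspace. We need a holomorphic element of it.

Let $\pi_\alpha$ now be the projection of $p_\alpha^*Q$ onto $p_\alpha^*S$ for the induced metric. In the smooth metric, $|\pi_\alpha|\leq t$ for large $t$. As in the previous proof, $\pi_\alpha-\pi_{\alpha'}$ has negligible average in local frames of $Q$. The second fundamental form of $S$ in $Q$ is a block of the second fundamental form of its preimage in $V$. So \eqref{eq:energy} gives, in the smooth metric,
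\begin{equation}\label{eq:small}
\frac1T\int_T^{2T}\Bigl\langle\sum_\alpha\chi_\alpha F'|\pp\pi_\alpha|^2\Bigr\rangle dt\leq T^{w'-w-1+o(1)}\longrightarrow0 .
\end{equation}

Put $\Omega_T=T^{-1}\eta(t/T)\,dt\wedge d^ct$, where $\eta\geq0$ is supported in $[1,2]$ and has integral $1/2\pi$. Integrating over fibres, define
\[
P_T=\sum_\alpha(p_\alpha)_*(\chi_\alpha\pi_\alpha\Omega_T).
\]
At almost every point this is a combination of projections onto $S$ whose total weight is negligibly close to $1$. So the distance from $P_T$ to $\mathcal A$ tends to zero.

Since $p_\alpha$ is holomorphic, $\pp$ commutes with $(p_\alpha)_*$. Pair $\pp P_T$ with an $\End Q$-valued test form $\phi$ of type $(n-1,n-2)$ on $D$. There are three kinds of terms.
\begin{itemize}
\item The terms with $\pp\pi_\alpha$ involve only derivatives along $D$. They are $o(1)\|\phi\|_{C^0}$ by \eqref{eq:small}.
\item The terms with $\pp\Omega_T$ contain $p_\alpha^*\phi\wedge dd^ct$. They are negligible, since $\phi\wedge\omega_D=0$.
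\item The terms with $\pp\chi_\alpha$ sum to a negligible multiple of $\|\phi\|_{C^1}$. Indeed $\sum\pp\chi_\alpha=0$, and $\tr(\pi_\alpha\,p_\alpha^*\phi)$ is independent of $\alpha$ up to an error of negligible average.
\end{itemize}
So $\pp P_T\to0$ in $H^{-m-1}$. By ellipticity, the distance in $H^{-m}$ from $P_T$ to $\mathcal Z=H^0(D,\End Q)$ tends to zero. Since $\mathcal Z$ is finite-dimensional, $\mathcal A+\mathcal Z$ is closed, and hence contains $0$. Thus $\mathcal A$ meets $\mathcal Z$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Let $K$ be a normalized metric on $E$ with $\K_K$ compactly supported. For a saturated subsheaf $S\subset E$ of rank $k$, put
\begin{equation}\label{eq:andeg}
\begin{split}
\deg(S,K)&=\lim_{T\to\infty}\frac1{2\pi}\int_{X_T}(\ii\tr F_{S,K}-k\tau)\wedge\omega^{n-1}\\
&=\frac1{2\pi n}\int_X\bigl(\tr(\pi\K_K)-|\pp\pi|^2\bigr)\omega^n\in[-\infty,\infty).
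\end{split}
\end{equation}

\begin{lemma}\label{lem:key}
Let $\kappa\leq1$, let $V$ be semistable, and let $K$ have type $W$. Then $\deg(S,K)$ is finite if and only if $S$ is the restriction of a saturated $\ov S\subset\ov E$ with $\mu_D(\ov S)=\mu_D(\ov E)$. In that case
\[
\deg(S,K)=k\bigl(\mu_{\omega_0}(\ov S)-\mu_{\omega_0}(\ov E)\bigr)-c_0\,w(\ov S).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: finite degree implies that $S$ extends.} Fix a K\"ahler form $\ov\omega$ on $\ov X$, and let $\ov\pi$ be the $\ov H$-orthogonal projection onto $S$. For large $C$, the current $\Theta=C\ov\omega-\ii\tr F_{S,\ov H}$ on $X$ is closed and positive, and its $\ov\omega$-trace dominates $|\pp\ov\pi|^2_{\ov\omega,\ov H}$.

Put $u=\log(\det K|_S/\det\ov H|_S)=O(G)$. Then $\Theta=C\ov\omega-\ii\tr F_{S,K}-dd^cu$. By Lemma \ref{lem:degree} and finiteness of the degree,
\[
m(T):=\int_{X_T}\Theta\wedge\omega^{n-1}\leq CT^\kappa-\Phi_u(T).
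\]
By Lemma \ref{lem:jensen}, $\int_T^{2T}t^{-\kappa}\Phi_u\,dt=O(G(T))$. So $\Phi_u\geq-C\log T$ somewhere in $[T,2T]$. Since $m$ is increasing, $m(T)\leq CT^\kappa$.

Let $\eta$ be a cut-off function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. By \eqref{eq:model}, the form $dt\wedge d^ct\wedge(dd^ct)^{n-2}$ has norm $O(t^{1-\kappa})$. Stokes' theorem gives
\[
\Bigl|\int_X\eta(t/T)\,\Theta\wedge(dd^ct)^{n-1}\Bigr|\leq CT^{-\kappa}m(2T)\leq C .
\]
For large $t$ we have $\ov\omega^{n-1}\leq C(dd^ct)^{n-1}+e^{-ct}\omega^{n-1}$. Since $m$ grows polynomially, it follows that $\int_X\Theta\wedge\ov\omega^{n-1}<\infty$.

Thus $\ov\pi$ is bounded and its derivative on $X$ lies in $L^2(\ov\omega)$. As $D$ has zero capacity, $\ov\pi\in W^{1,2}(\ov X)$. By (Q3), $S$ extends to a coherent subsheaf of $\ov E$, which we may take to be saturated.

\smallskip\noindent\emph{Step 2: the degree of an extendable subsheaf.} Let $\ov S\subset\ov E$ be saturated, with Pl\"ucker section $\sigma$. This section is not identically zero on $D$. Semistability of $V$ therefore gives $\mu_D(\ov S)\leq\mu_D(\ov E)$.

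Put $v=\log|\sigma|_K^2$. Near a general point of $D$ we have $\log|\sigma|^2_{K_W}=w(\ov S)G+O(1)$. Since $K$ has type $W$, \eqref{eq:sublevel} and dominated convergence give
\[
\av{|v|}=O(G),\qquad \av v/G\to w(\ov S).
\]
By \eqref{eq:CW} and Lemma \ref{lem:degree}, the expression under the limit in \eqref{eq:andeg} equals
\[
k\bigl(\mu_{\omega_0}(\ov S)-\mu_{\omega_0}(\ov E)\bigr)+k(2\pi F'(T))^{n-1}\bigl(\mu_D(\ov S)-\mu_D(\ov E)\bigr)-\frac{\Phi_v(T)}{2\pi}+o(1).
\]
Suppose $\mu_D(\ov S)<\mu_D(\ov E)$. If the degree were finite, we would have $\Phi_v\to-\infty$, contradicting \eqref{eq:flux}. Suppose instead that $\mu_D(\ov S)=\mu_D(\ov E)$. Then $\Phi_v$ has a limit in $(-\infty,\infty]$, and by \eqref{eq:flux} this limit is $b\,w(\ov S)=2\pi c_0w(\ov S)$.
\end{proof}

We split Theorem \ref{thm:weights} into a necessity statement and an existence statement. Both use the following observation. A holomorphic endomorphism of $E$ with $\ov H$-norm at most $e^{CG}$ is $o(|\xi|^{-1})$, and so extends to $\ov E$.

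\begin{proposition}\label{prop:onlyif}
Let $\kappa\leq1$ and let $H$ be a PHYM metric of type $W$. Then $V$ is semistable and $(\ov E,W)$ is stable. If $\kappa=1$ and the $W_i$ are subbundles, then $W$ is paracomplemented.
\end{proposition}

\begin{proof}
Semistability is Proposition \ref{prop:ss}. The last assertion is Proposition \ref{prop:ps}, applied to $W_j/W_{i-1}$ with $w=w_i$ and $w'=w_j$.

Let $\ov S$ be saturated with $0<\rk\ov S<\rk\ov E$. We saw that $\mu_D(\ov S)\leq\mu_D(\ov E)$. Suppose equality holds. Since $\K_H=0$, formula \eqref{eq:andeg} gives $\deg(S,H)\leq0$. If this degree were zero, $\pi$ would be holomorphic away from a set of codimension two. It would then extend to a nontrivial holomorphic idempotent of $\ov E$, contradicting irreducibility. So $\deg(S,H)<0$, and by Lemma \ref{lem:key} this is the stability inequality.
\end{proof}

\begin{proposition}\label{prop:if}
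Let $\kappa\leq1$. There is at most one PHYM metric of type $W$. In each of the cases (a)--(d), if $(\ov E,W)$ is stable, then there is one, and it lies at bounded distance from the metric $K$ of Proposition \ref{prop:initial}.
\end{proposition}

\begin{proof}
Let $H_1$ and $H_2$ be two such metrics. Put $h=H_1^{-1}H_2$ and $u=\log\tr h\geq0$. Then $u=O(G)$, and $u=o(G)$ near almost every point of $D$. So $\tilde u=\sqrt{1+u^2}$ has average $o(G)$, and it is subharmonic by \eqref{eq:logtr}. The nonnegative increasing function $\Phi_{\tilde u}$ has limit zero by \eqref{eq:flux}. Hence $\Delta\tilde u=0$, and strict convexity of $\sqrt{1+u^2}$ forces $u$ to be constant. By \eqref{eq:tr}, $h$ is holomorphic, so it extends to $\ov E$. Its eigenvalues are constant and it is diagonalizable. Irreducibility and $\det h=1$ give $h=\mathrm{id}$.

For existence, solve $\Delta f=\Lambda_\omega\tau$ on $X$. The Poisson equation is always solvable on a connected non-compact manifold, and we need no bound on $f$. Then $\ii\Lambda_\omega F_{e^fK}=\K_K$ is trace-free and has compact support. By Lemma \ref{lem:key} and stability, $\deg(S,K)<0$ for every saturated $S\subset E$ with $0<\rk S<\rk E$. By Lemma \ref{lem:parabolic} we may apply (Q5) to $e^fK$. Multiplying the resulting metric by $e^{-f}$ gives a normalized PHYM metric at bounded distance from $K$. It therefore has type $W$.
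\end{proof}

Propositions \ref{prop:onlyif} and \ref{prop:if} prove Theorem \ref{thm:weights}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa\leq1$ and take $W$ trivial. Type $W$ then means $\varrho(H,\ov H)=o(G)$. Stability of $(\ov E,W)$ is $(c_1(D),[\omega_0])$-stability, and $W$ is paracomplemented exactly when $V$ is polystable. So (1), (2) and uniqueness follow from Theorem \ref{thm:weights}.

The upper bounds on $\varrho(H,\ov H)$ follow from Propositions \ref{prop:initial} and \ref{prop:if}. Suppose $V$ is polystable. Then $h=\ov H^{-1}H$ is bounded and $|\K_{\ov H}|$ is integrable. Applying \eqref{eq:tr} and \eqref{eq:flux} to $\tr h$ gives $\pp h\in L^2$, and hence $\pp s\in L^2$. Conversely, for any $\kappa$, if $\varrho(H,\ov H)=o(\log t)$ then Proposition \ref{prop:ps} with $Q=V$ and $w=w'=0$ shows that $V$ is polystable. This also proves necessity in (3).

Finally, let $\kappa>1$ and let $V$ be polystable. Take $0<\epsilon<\min(\kappa,\nu)-1$. By \eqref{eq:radial}, for large $t_0$ the function $\phi_1=\min(t^{-\epsilon},t_0^{-\epsilon})$ is superharmonic on $X$ and satisfies $F'\Delta\phi_1\leq-ct^{-1-\epsilon}$ on $\{t>t_0\}$. Choose a compactly supported smooth $\phi_2$ with $\Delta\phi_2\leq-|\K_{\ov H}|$ on $X_{t_0+1}$. For large $C$, the bounded function $\phi=C\phi_1+\phi_2$ satisfies $\Delta\phi\leq-|\K_{\ov H}|$ on $X$. Let $H_T$ be the normalized PHYM metric on $X_T$ with boundary value $\ov H$. By \eqref{eq:logtr}, $\log\tr(H_T^{-1}\ov H)-\phi$ is subharmonic. So $\varrho(H_T,\ov H)\leq C$, and (Q2) gives a limit.
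\end{proof}

\begin{example}\label{ex}
We modify the example in \cite[Section 5]{Zha}. Embed an elliptic curve $D$ in $\ov X=\mathbb P^1\times\mathbb P^1$, as an anticanonical divisor, by two line bundles of degree two that differ by a nontrivial $2$-torsion point. Then $L=\mathcal O(2,-2)$ is trivial on $D$. Take $\omega_0$ in $x\,c_1(\mathcal O(1,-1))$, $x\in\mathbb R$, with $\omega_0|_D=0$. For any $A$ and $a$, the form $\omega_0+dd^c(At^a)$ satisfies \textit{Assumption 1} once $dd^ct$ is K\"ahler on $\ov X$ and $\min t$ is large. For $a=3/2$ one may instead use the Ricci-flat metrics of \cite{HSVZ}.

Consider non-split extensions $0\to L\to\ov E\to\mathcal O\to0$. Since $D$ is ample, a line subsheaf of $D$-slope zero that maps nontrivially to $\mathcal O$ would split the sequence. So $L$ is the only saturated line subsheaf of $D$-slope zero, and $\ov E$ is irreducible. We have $\mu_{\omega_0}(L)-\mu_{\omega_0}(\ov E)=-2x$. Thus $\ov E$ is $(c_1(D),[\omega_0])$-stable exactly when $x>0$.

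Since $H^2(L(-D))=H^2(\mathcal O(0,-4))=0$, the restriction map $H^1(\ov X,L)\to H^1(D,\mathcal O)$ is onto. Its kernel has dimension two. This gives two kinds of bundles.

(i) Suppose the restricted class is nonzero. Then $V$ is the Atiyah bundle, which is semistable but not polystable, so \cite{Zha} does not apply. The weighted filtrations are the trivial one ($\lambda=0$) and $L|_D\subset V$ with weights $\mp\lambda/2$, $\lambda>0$. The pair $(\ov E,W)$ is stable exactly when $\lambda<4x/c_0$.

For $a<2$ and $x>0$, Theorem \ref{thm:main} gives a unique solution of polynomial growth, and it is unbounded. Theorem \ref{thm:weights} gives a further solution of growth $O(G)$ for each $\lambda\in(0,4x/c_0)$. For $a=2$, a solution of type $W$ exists exactly when $1\leq\lambda<4x/c_0$. So if $0<4x\leq c_0$ there is no solution of any type, although $V$ is semistable and $\ov E$ is $(c_1(D),[\omega_0])$-stable.

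(ii) Suppose the restricted class is zero. Let $W_1$ be a complement of $L|_D$ in $V$, and take weights $\mp\lambda/2$. Then $(\ov E,W)$ is stable exactly when $\lambda>-4x/c_0$. So for every $a\leq2$ and every $x$ there are infinitely many solutions of growth $O(G)$, even when $\ov E$ is not $(c_1(D),[\omega_0])$-stable.
\end{example}

\section{Discussion}\label{sec:disc}

\subsection{Quadratic volume growth}
Let $\kappa=1$. A $c_1(D)$-stable bundle is stable for every $W$. So Theorem \ref{thm:weights}(3) shows that such a bundle has a PHYM metric of polynomial growth if and only if $V$ is semistable. For other bundles, Example \ref{ex}(i) shows that the existence of a solution with a type can depend on the size of $[\omega_0]$ relative to $A$. When $n=2$ every saturated subsheaf of $V$ is a subbundle, so Theorem \ref{thm:weights} decides the question for all $W$.

\subsection{Some problems for further study}
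Two questions are not settled here.

First, let $\kappa\leq1$. Does every normalized PHYM metric with $\varrho(H,\ov H)=o(t)$ have a type? Proposition \ref{prop:ss} shows that $V$ is then semistable, but we have not produced the filtration, even when the growth is $O(G)$. A positive answer would make Theorem \ref{thm:weights}(1) a classification of all such metrics for $\kappa<1$.

Second, let $\kappa=1$ and $n\geq3$, and suppose the $W_i$ are not all subbundles. We prove existence only for Jordan-H\"older filtrations with large gaps between the weights. We expect the smallest admissible gaps to depend on the singularities of the factors, but we have no formula for them.

\end{document}
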